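# Optimal thresholds and worst-case error for private sparse histograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebeda and Retschmeier release a $k$-sparse histogram under $(\varepsilon,\delta)$-differential privacy with Gaussian noise of scale $\sigma$ and a threshold of about $\sigma\sqrt{2\log(k/\delta)}$. We keep the noise scale $(1+o(1))\sigma$ and lower the threshold to $(\pi+o(1))\sigma$. Every count above this threshold is released with probability one. A variant has maximum error $(\pi+o(1))\sigma$ with probability one. We prove that all three constants are optimal, and that thresholding private additive noise cannot go below $(2\pi-o(1))\sigma$. We also determine the sharp constant in the maximum error of answering $k$ counting queries.

## 1. Setting and results

A histogram is a finitely supported vector $x$ of nonnegative integers, indexed by an infinite set of keys, with $\|x\|_0\le k$. Two histograms are *neighbors* if they differ by $\pm\mathbf 1_D$ for a set $D$ of at most $m$ keys. Here $m$ is finite and $m\le k\le\infty$. The case $m=k$ is the $k$-sparse monotonic model of [LR25], and $k=\infty$ is the usual bounded-contribution model. As in [LR25], a mechanism takes the histogram as its input.

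Throughout, $\delta\le 1/2$ and $L=\log(1/\delta)$. Let $\mu$ solve $\delta_G(\varepsilon,\mu)=\delta$, where

$$\delta_G(\varepsilon,\mu)=\Phi\Big(\frac\mu2-\frac\varepsilon\mu\Big)-e^\varepsilon\Phi\Big(-\frac\mu2-\frac\varepsilon\mu\Big)=\sup_{0<z<1}\big[\Phi(\Phi^{-1}(z)+\mu)-e^\varepsilon z\big] \tag{1}$$

is the privacy profile of the Gaussian mechanism [BW18, DRS22]. Put

$$\Delta^2=\begin{cases}m(1-m/k),&m\le k/2,\\ k/4,&m>k/2,\end{cases}\qquad \sigma=\Delta/\mu .$$

Thus $m/4\le\Delta^2\le m$.

### Previous results

**Gaussian thresholding.** Wilkins, Kifer, Zhang and Karrer [WKZK24] give the exact analysis of Gaussian thresholding for $k=\infty$. For $m=k$, Lebeda and Retschmeier [LR25] use the correlated noise of Lebeda [Leb25] to halve its noise and threshold. They obtain noise $(1+o(1))\sigma$ and threshold $(1+o(1))\sigma\sqrt{2\log(k/\delta)}$. They leave open how to exploit both bounds when $m<k<\infty$; for a known domain see Joseph and Yu [JY24].

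No reanalysis of their mechanism removes the logarithm. Let its independent noise have scale $s$ and its threshold be $1+\tau$. Comparing the empty histogram with $k$ counts equal to one gives $\frac12(1-\Phi(\tau/s)^k)\le\delta$. For $\delta\le1/4$ this forces $\Phi(-\tau/s)=O(\delta/k)$.

**Bounded noise.** For $k$ queries of sensitivity one, the optimal maximum error has order $\sqrt{kL}/\varepsilon$ in the standard parameter range. The lower bound is due to Steinke and Ullman [SU16]. Ghazi, Kumar and Manurangsi [GKM21] attain this order in expectation. Dagan and Kur [DK22] attain it with probability one, using bounded i.i.d. noise, when $L\le k/(\log^2k\,(\log\log k)^4)$. Thresholding their noise gives sparse histograms with threshold and error $O(\sigma)$ for $m=k$. This is the best previous bound I know of. Its constant is unspecified.

**Partition selection.** For $m=1$, optimal selection of keys is known [DVGM22], also together with frequencies [CGSS21]. Harrison and Manurangsi [HM26] find the optimal rule for $m=1$ under approximate Rényi privacy. For $m>1$ they obtain experimental gains over Gaussian thresholding, without releasing counts. They also find a numerical separation between additive and non-additive mechanisms.

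### New results

**Theorem 1.** Fix $\varepsilon>0$ and let $m\to\infty$. Assume either

- (A) $k=O(m)$ and $L=o(m)$, or
- (B) $k\le\infty$ is arbitrary and $L=o(m^{1/3})$.

There are $R=(\pi+o(1))\sigma$, $s=(1+o(1))\sigma$ and two $(\varepsilon,\delta)$-DP mechanisms as follows. Both process only the nonzero counts, and neither releases a key of count zero.

1. **Gauss** releases every key with $x_i\ge R$ with probability one, with value $x_i+Z_i+Z_0$. The $Z_i$ are i.i.d. $N(0,s^2)$. The shared term $Z_0$ is symmetric and always satisfies $|Z_0|=o(\sigma)$. Any other released key has value within $R$ of $x_i+Z_i$.
2. **Round** outputs $\hat x$ with $\|\hat x-x\|_\infty\le R$ with probability one.

**Theorem 2.** Fix $\varepsilon>0$, let $m\to\infty$ and $L=o(m)$, and let $k$ be arbitrary. Assume either $\beta\to0$, or $\delta\to0$ and $\limsup\beta<1$. Let $M$ be any $(\varepsilon,\delta)$-DP mechanism. Each guarantee below is assumed to hold with probability at least $1-\beta$ on every applicable input.

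- (a) If $\|M(x)-x\|_\infty\le R$, then $R\ge(\pi-o(1))\sigma$.
- (b) If $M$ releases no key of count zero and all keys of count at least $R$, then $R\ge(\pi-o(1))\sigma$.
- (c) Let $t_0$ be any positive integer. Suppose the root mean square error on the support is at most $R$ whenever $x$ has at least $m$ nonzero counts, all at least $t_0$. Then $R\ge(1-o(1))\sigma$.
- (d) Suppose that, on each fixed finite set of at most $k$ keys, $M$ releases $\{i:x_i+Z_i>\tau\}$, where the law of $Z$ does not depend on $x$ and $x\mapsto x+Z$ is $(\varepsilon,\delta)$-DP. If $M$ has the guarantee in (b) with $\beta\to0$, then $R\ge(2\pi-o(1))\sigma$.

So Gauss improves the threshold of [LR25] by the unbounded factor $\sqrt{2\log(k/\delta)}/\pi$, and it is simultaneously optimal in threshold and in noise on large counts. By (d), it also beats the Dagan–Kur approach by at least a factor $2-o(1)$, for every choice of noise distribution and correlation. The theorems cover the open regime $m<k$ as well.

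**Corollary 3.** Fix $\varepsilon>0$, and let $k\to\infty$ and $L=o(k)$. Any $k$ nonadaptive queries of sensitivity one can be answered under $(\varepsilon,\delta)$-DP with maximum error $(\pi+o(1))\sqrt k/\mu$ with probability one. The constant $\pi$ is optimal even for success probability $1-o(1)$. This holds already for the column sums of a sufficiently large dataset of records in $\{0,1\}^k$, under replacement of a record, with full access to the dataset.

We also give a bound with no restriction relating $k$ and $\delta$.

**Theorem 4.** For all finite $m=k$, all $\varepsilon\le1$ and all $\delta\le1/2$, Round can be calibrated to be $(\varepsilon,\delta)$-DP with maximum error at most $C(\sqrt{kL}+L)/\varepsilon$ with probability one. Here $C$ is an absolute constant.

**Scope.** The sharp constants are asymptotic, and I make no numerical claim for small $k$. Theorem 2 concerns mechanisms whose input is the histogram. It does not cover selection algorithms that reweight individual records.

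**Idea.** A coin with bias $\sin^2(c/2s)$ goes from "never" at $c=0$ to "always" at $c=\pi s$. Its Fisher information is $1/s^2$, the same as that of $N(c,s^2)$. A small count can therefore spend its privacy budget on whether it is released, and a large count on its value. The difficulty is the unbounded privacy loss at the two ends of the coin's range. We smooth the ends and then cut them off at a shared random radius.

The constant $\pi$ also arises in the classical minimization of Fisher information on an interval; see [FS19] for its use in privacy. Our shared shift adapts the idea of [Leb25]. The lower bound is a fingerprinting argument [BUV14], combined with group privacy as in [SU16]. Part (c) is an analogue, for monotone neighbors, of the Gaussian optimality results in [DSZ21, WBP26].

## 2. The mechanisms

The parameters are $s,b,\varepsilon_0>0$ with $bs>1$, together with $r_0\ge\pi s/2$ and $0<p\le1/e$.

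Define a symmetric distribution function $F$ as follows. On the central interval where this value lies between $1/(1+b^2s^2)$ and $1-1/(1+b^2s^2)$, let

$$F(u)=\tfrac12\big(1+\sin(u/s)\big).$$

Continue $F$ continuously with exponential tails of rate $b$. The tails begin inside $(-\pi s/2,\pi s/2)$. The function $F$ is $C^1$ and satisfies

$$F'=\min\Big\{\tfrac1s\sqrt{F(1-F)},\ bF,\ b(1-F)\Big\}. \tag{2}$$

Let $F_r$ be $F$ conditioned on $[-r,r]$. Put

$$\ell=\log(1/p),\quad H=1+\ell/\varepsilon_0,\quad T=2r_0+4H+4,\quad \gamma=F(-r_0)\le e^{-b(r_0-\pi s/2)}.$$

**Common step.** Draw $S$ and $U$ independently from the density on $[0,2H]$ proportional to $e^{-\varepsilon_0|t-H|}$. Set $r=r_0+U$. For every key with $x_i>0$, set $c_i=x_i-S$ and draw $Y_i\sim F_r$ independently.

**Gauss.** Release key $i$ if $c_i+Y_i>T/2$. Its value is $\max(c_i,T)+H+Z_i$, where $Z_i\sim N(0,s^2)$ is fresh noise.

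**Round.** Round $c_i+Y_i$ to the nearest multiple of $T$, and replace negative results by zero.

We always have $|Y_i|\le T/2-2$ and $S\ge0$. Running either rule on a zero count would therefore release nothing, so the analysis may include any zero counts we wish.

The accuracy claims of Theorem 1 hold with $R=T+2H$ and $Z_0=H-S$. Indeed, $x_i\ge R$ implies $c_i\ge T$, and the error of Round is at most $T/2+|Y_i|+S\le R$. It remains to prove privacy with $s\sim\sigma$, $r_0\sim\pi\sigma/2$ and $H=o(\sigma)$.

## 3. Privacy

Write $P\preceq_{\varepsilon,\delta}Q$ if $Pf\le e^\varepsilon Qf+\delta$ for every measurable $f$ with values in $[0,1]$, where $Pf$ denotes expectation. This is equivalent to the same condition for events.

### 3.1 A bound on scores

Let $I(z)=\Phi'(\Phi^{-1}(z))$. This function is symmetric about $1/2$ and increasing on $(0,1/2]$. As $z\to0$, $I(z)\sim z\sqrt{2\log(1/z)}$.

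**Lemma 5.** Let $\Sigma$ be a finite sum of independent centered variables, each either Gaussian or bounded in absolute value by $b$, with $\operatorname{Var}\Sigma\le\nu^2$. Let $f\in[0,1]$ be a random variable with mean $z\in(0,1)$.

1. $\mathbb E[\Sigma f]\le z\big(\nu\sqrt{2\log(1/z)}+\frac b3\log(1/z)\big)$.
2. For each $\eta>0$ there is $\kappa_1(\eta)>0$ such that, if $b\sqrt\ell\le\kappa_1(\eta)\nu$ and $z\in[p,1-p]$, then $\mathbb E[\Sigma f]\le(1+\eta)\nu I(z)$.

*Proof.* (1) Apply Jensen's inequality under the measure $f\,d\mathbb P/z$, and then Bernstein's moment generating function bound. For $0<\lambda<3/b$,

$$\frac{\lambda\,\mathbb E[\Sigma f]}z\le\log\frac1z+\log\mathbb Ee^{\lambda\Sigma}\le\log\frac1z+\frac{\lambda^2\nu^2}{2(1-\lambda b/3)}.$$

Dividing by $\lambda$ and minimizing gives (1).

(2) Adding an independent centered Gaussian does not change $\mathbb E[\Sigma f]$, so assume $\operatorname{Var}\Sigma=\nu^2$. The mean central limit theorem [Gol10] says that a sum of independent centered variables $\xi_j$ of total variance $\nu^2$ is within Wasserstein-1 distance $\nu^{-2}\sum\mathbb E|\xi_j|^3$ of $N(0,\nu^2)$. Splitting the Gaussian terms into arbitrarily small independent pieces shows that here this distance is at most $b$. With $t=-\nu\Phi^{-1}(z)$ and $G\sim N(0,1)$,

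$$\mathbb E[\Sigma f]\le\mathbb E(\Sigma-t)_++tz\le\mathbb E(\nu G-t)_++tz+b=\nu I(z)+b. \tag{3}$$

Replacing $(\Sigma,f)$ by $(-\Sigma,1-f)$ if necessary, assume $z\le1/2$. Choose $z_\eta\in(0,1/2)$ such that $z\sqrt{2\log(1/z)}\le(1+\eta/2)I(z)$ for $z\le z_\eta$.

For $p\le z\le z_\eta$, part (1) gives the bound $(1+\kappa_1)(1+\eta/2)\nu I(z)$. For $z\ge z_\eta$, (3) gives the bound $(1+\kappa_1/I(z_\eta))\nu I(z)$, since $\ell\ge1$. Take $\kappa_1$ small. ∎

### 3.2 A signal that determines the output

Define functions $u$ and $g$ by

- for Gauss: $u(c)=\min(c,T)-T/2$ and $g(c)=\max(c,T)$;
- for Round: $u(c)=\operatorname{dist}(c,2T\mathbb Z)-T/2$ and $g(c)=0$.

In both cases they are continuous and piecewise linear, with $u'^2+g'^2=1$ away from the breakpoints.

For a finite set $K$ and $c\in\mathbb R^K$, let $Q_c$ be the joint law of the following independent variables. For each $i\in K$ there is a sign $y_i$ with $\Pr[y_i=y]=F(y\,u(c_i))$ for $y=\pm1$, and a variable with law $N(g(c_i),s^2)$. Define $Q_c^r$ in the same way with $F_r$ in place of $F$.

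Given $c$ and $r$, each mechanism's output is a function of a sample from $Q_c^r$. Moreover, *one function serves for both* $(c,r)$ and $(c',r')$ whenever $\|c-c'\|_\infty\le1$ and $r,r'\le T/2-2$:

- For Gauss, the sign says whether to release the key, and the value is the Gaussian variable plus $H$.
- For Round, the rounded value is an odd multiple of $T$ with probability $F_r(u(c_i))$, so the sign records its parity. In both runs the rounded value lies in $(c_i-T,c_i+T)$. This interval contains at most one multiple of each parity, so the parity determines the value.

**Lemma 6.** Suppose $\|c-c'\|_\infty\le1$ and $\|c-c'\|_2\le\nu s$. Then $Q_c\preceq_{\varepsilon_1,\delta_1}Q_{c'}$ in each of the following cases.

1. $\varepsilon_1=\nu\sqrt{2\ell}+b\ell/3$ and $\delta_1=e^{\varepsilon_1}p$.
2. $b\sqrt\ell\le\kappa_1(\eta)\nu$, $\varepsilon_1>0$ is arbitrary, and $\delta_1=\delta_G(\varepsilon_1,(1+\eta)\nu)+(1+e^{\varepsilon_1})p$.

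*Proof.* Let $v=c-c'$ and $z(t)=Q_{c'+tv}f$ for $t\in[0,1]$. The function $z$ is continuous and piecewise $C^1$. Its derivative is $\mathbb E[\Sigma_tf]$, where $\Sigma_t$ is the $t$-derivative of the log-density.

This score is a sum of independent centered terms. By (2), sign $i$ contributes a term bounded by $b$, with variance

$$v_i^2u'^2\,\frac{F'^2}{F(1-F)}\le \frac{v_i^2u'^2}{s^2}.$$

Gaussian variable $i$ contributes a Gaussian term of variance $v_i^2g'^2/s^2$. Hence $\operatorname{Var}\Sigma_t\le\|v\|_2^2/s^2\le\nu^2$, and Lemma 5 applies.

In case 1, $\log\max(z(t),p)$ has derivative at most $\varepsilon_1$ almost everywhere. Thus $z(1)\le e^{\varepsilon_1}(z(0)+p)$.

In case 2, let $\bar z$ be $z$ clipped to $[p,1-p]$. Then $\Phi^{-1}(\bar z(t))$ has derivative at most $(1+\eta)\nu$ almost everywhere. By (1),

$$\bar z(1)\le e^{\varepsilon_1}\bar z(0)+\delta_G(\varepsilon_1,(1+\eta)\nu).$$

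The claim follows because $|z-\bar z|\le p$. ∎

### 3.3 Truncation

A union bound for the truncation would add about $|K|\gamma$ to $\delta$. Comparing radius $r$ with radius $r+1$ makes the cost multiplicative.

**Lemma 7.** Let $\gamma\le1/4$, $r\ge r_0$, $|K|\le k<\infty$ and $\|c-c'\|_\infty\le1$. If $Q_c\preceq_{\varepsilon_1,\delta_1}Q_{c'}$, then

$$Q_c^r\preceq_{\varepsilon_1+4k\gamma b,\ e^{4k\gamma}\delta_1}Q_{c'}^{r+1}.$$

*Proof.* Put $\gamma_r=F(-r)\le\gamma$, so that $\gamma_{r+1}=e^{-b}\gamma_r$. Define

$$w_r(u)=\Big(1-\frac{\gamma_r}{F(u)}\Big)_+,\qquad N_r(u)=\sum_{y=\pm1}F(yu)w_r(yu)=1-\gamma_r-\min\{\gamma_r,F(-|u|)\}.$$

Checking the cases $|u|\le r$ and $|u|>r$ gives $F_r(yu)=F(yu)w_r(yu)/N_r(u)$.

Let $|u-\tilde u|\le1$. By (2), $F(y\tilde u)\ge e^{-b}F(yu)$ for both signs $y$. Therefore

$$w_{r+1}(y\tilde u)\ge w_r(yu),\qquad 1-N_{r+1}(\tilde u)\ge e^{-b}(1-N_r(u)).$$

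Since $N_r(u)\ge1-2\gamma\ge1/2$, the second inequality gives

$$N_{r+1}(\tilde u)\le N_r(u)+2\gamma b\le e^{4\gamma b}N_r(u).$$

Also $1/N_r(u)\le e^{4\gamma}$.

Let $w=\prod_iw_r(y_iu(c_i))$ and $N=\prod_iN_r(u(c_i))$. Define $w'$ and $N'$ likewise from $(c',r+1)$. Then $0\le w\le w'\le1$, and

$$Q_c^rf=\frac{Q_c(fw)}N\le\frac{e^{\varepsilon_1}Q_{c'}(fw')+\delta_1}N=e^{\varepsilon_1}\frac{N'}N\,Q_{c'}^{r+1}f+\frac{\delta_1}N.$$

Finally, $N'/N\le e^{4k\gamma b}$ and $1/N\le e^{4k\gamma}$. ∎

### 3.4 Accounting

**Proposition 8.** Let $\gamma\le1/4$, and let $\nu,\varepsilon_1,\delta_1$ be as in either case of Lemma 6.

1. If $k<\infty$ and $\nu s\ge\Delta$, both mechanisms are $(\varepsilon_1+2\varepsilon_0+4k\gamma b,\ e^{4k\gamma}\delta_1+2p)$-DP.
2. If $\nu s\ge\sqrt m$, both mechanisms are $(\varepsilon_1,\ \delta_1+(1+e^{\varepsilon_1})m\gamma)$-DP.

*Proof.* Let $x'=x\pm\mathbf 1_D$ with $|D|=j\le m$. Let $K$ be the union of the two supports. The supports are nested, so $|K|\le k$.

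(1) Put $\theta=\pm j/k$, with the same sign as above. Compare the run on $x$ with shared variables $(S,U)$ to the run on $x'$ with $(S+\theta,U+1)$. The shifted vectors satisfy $c'-c=\pm(\mathbf 1_D-\frac jk\mathbf 1_K)$. Hence $\|c'-c\|_\infty\le1$ and

$$\|c'-c\|_2^2\le j(1-j/k)^2+(k-j)(j/k)^2=j(1-j/k)\le\Delta^2.$$

The event $S,U\in[1,2H-1]$ fails with probability at most $2e^{-\varepsilon_0(H-1)}=2p$. On this event, Lemmas 6 and 7 compare the two conditional output laws, through the common function of Section 3.2. Also, the density at $(S,U)$ is at most $e^{2\varepsilon_0}$ times the density at $(S+\theta,U+1)$. Integrating proves (1).

(2) Use the same $(S,U)$ in both runs. Conditionally, the coordinates outside $D$ have identical laws and are independent of those in $D$. On $D$ we have $\|c-c'\|_2\le\sqrt m$. Since $|F_r-F|\le\gamma$, the laws $Q_c^r$ and $Q_c$ on $D$ are within total variation distance $m\gamma$, and likewise for $c'$. Apply Lemma 6. ∎

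### 3.5 Proof of Theorem 1

Differentiating (1) gives $\partial_\mu\delta_G=\Phi'(\mu/2-\varepsilon/\mu)$. So $\log\delta_G(\varepsilon,\mu)\sim-\varepsilon^2/(2\mu^2)$ as $\mu\to0$. Consequently

$$\mu\sim\varepsilon/\sqrt{2L}\ \text{ as }\delta\to0,\qquad \mu\asymp L^{-1/2},\qquad\sigma\asymp\sqrt{mL}. \tag{4}$$

Fix $\eta\in(0,1/2)$. There is $\kappa\in(0,\min(1,\varepsilon))$ such that

$$\delta_G\big(\varepsilon-\kappa,\ \mu/(1+\eta)\big)\le\delta^{1+\kappa}\quad\text{for all }\delta\le1/2. \tag{5}$$

To see this, first take $\kappa$ with $(1+\eta)^2(1-\kappa/\varepsilon)^2>1+\kappa$. The asymptotics above give (5) for all $\delta$ below some $\delta_0>0$. On the compact interval $[\delta_0,1/2]$, the inequality is strict at $\kappa=0$, so it holds for small $\kappa$. Decreasing $\kappa$ preserves (5).

Choose a constant $\rho>0$ with $1+(3+e^\varepsilon)\rho\le2^{\kappa/2}$, and set

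$$s=(1+\eta)^3\sigma,\qquad \nu=\frac{\mu}{(1+\eta)^2},\qquad p=\rho\delta^2,$$

$$b=\frac{\kappa_1(\eta)\nu}{\sqrt\ell},\qquad r_0=\Big(\frac\pi2+\eta\Big)s,\qquad\varepsilon_0=\frac\kappa3 .$$

Then $\nu s=(1+\eta)\Delta$. By (5), Lemma 6(2) holds with

$$\varepsilon_1=\varepsilon-\kappa,\qquad\delta_1\le\delta^{1+\kappa}+(1+e^\varepsilon)p.$$

In particular, $\delta_1+2p\le2^{\kappa/2}\delta^{1+\kappa}\le\delta^{1+\kappa/2}$.

By (4), $b\asymp1/L$ and $bs\asymp\sqrt{m/L}\to\infty$. Thus

$$\gamma\le e^{-\eta bs}=\exp\big(-\Omega(\sqrt{m/L})\big).$$

*Case 1: (A) holds, or $k\le m/\eta$.* Then $k\gamma=o(L)$. For large $m$ this gives $4k\gamma b\le\kappa/3$ and $e^{4k\gamma}\le\delta^{-\kappa/2}$. Proposition 8(1) yields $(\varepsilon,\delta)$-DP.

*Case 2: (B) holds and $k>m/\eta$.* Then $\nu s\ge(1+\eta)\sqrt{(1-\eta)m}\ge\sqrt m$. Also $\sqrt{m/L}/(L+\log m)\to\infty$, so $m\gamma=o(p)$. Proposition 8(2) yields $(\varepsilon,\delta)$-DP for large $m$.

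In both cases $H=O(L)=o(\sigma)$, and

$$R=T+2H=(\pi+2\eta)(1+\eta)^3\sigma+o(\sigma).$$

Letting $\eta\to0$ sufficiently slowly completes the proof. ∎

### 3.6 Proof of Theorem 4

Take $p=\delta^2/9$, so $\ell=2\log(3/\delta)$. Increase $k$ to $\lceil\ell\rceil$ if it is smaller; this only enlarges the class of inputs and neighbors. Set

$$s=\frac{2\sqrt{2k\ell}}\varepsilon,\quad\nu=\frac{\sqrt k}{2s},\quad b=\frac\varepsilon{2\ell},\quad r_0=\Big(\frac\pi2+2\Big)s,\quad\varepsilon_0=\frac\varepsilon6 .$$

Then $bs=\sqrt{2k/\ell}>1$ and $\gamma\le e^{-2bs}\le(2bs)^{-2}=\ell/(8k)$. Lemma 6(1) gives $\varepsilon_1=5\varepsilon/12$. The privacy parameters in Proposition 8(1) are therefore at most

$$\frac{5\varepsilon}{12}+\frac\varepsilon3+\frac\varepsilon4=\varepsilon\qquad\text{and}\qquad\frac{e^{5/12}\delta}3+\frac{2\delta^2}9\le\delta .$$

In terms of the original $k$, the error is at most $T+2H=O((\sqrt{kL}+L)/\varepsilon)$. ∎

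## 4. Lower bounds

The mechanism parameters of Sections 2 and 3 are not used here, and we reuse some letters. Passing to a subsequence, we may assume one of two cases:

- (I) $\delta\to\delta_\infty>0$ and $\beta\to0$;
- (II) $\delta\to0$ and $\limsup\beta<1$.

Call a sequence of events *likely* if its probability is at least $1-\beta-o(1)$.

### 4.1 A tracing lemma

Fix $\lambda>1$. Choose constants $\zeta\in(0,1/2)$ and $1<\lambda_3<\lambda_2<\lambda_1=(1-\zeta)\lambda$. Put

$$n=\min(k,\lceil m/\zeta\rceil),\qquad q=(1-\zeta)\min(1/2,m/n),\qquad\Delta_0^2=nq(1-q).$$

Then $m\le n=O(m)$ and $nq\le(1-\zeta)m$. Moreover $\Delta_0\ge(1-\zeta)\Delta$. Indeed, if $n=k$ then $\Delta_0^2\ge(1-\zeta)\Delta^2$. Otherwise $m/n\le\zeta$ and $\Delta_0^2\ge(1-\zeta)^2m$.

In case (I) let $J=1$. In case (II) let $J=\lceil\kappa L/\varepsilon\rceil$, where the constant $\kappa\in(0,1/\lambda_3)$ is small enough that

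$$(1-\lambda_3\kappa/2)^2<1-\kappa . \tag{6}$$

This is possible because $\lambda_3>1$. In both cases $J=o(\sigma)$, by (4).

We work on $n$ fixed keys. Suppose randomized maps $M,M_0:\mathbb N^n\to\mathbb R^n$ satisfy

$$\Pr[M(x+Jv)\in B]\le e^{J\varepsilon}\Pr[M_0(x)\in B]+(1+o(1))\,\delta\sum_{j=0}^{J-1}e^{j\varepsilon} \tag{7}$$

uniformly over inputs $x$, events $B$, and $v\in\{0,1\}^n$ with at most $m$ ones. By group privacy, every $(\varepsilon,\delta)$-DP mechanism satisfies (7) with $M_0=M$.

Let $N>J$ be an integer. Draw $X$ uniformly from $\{0,\dots,N-1\}^n$, and independently draw $V$ with i.i.d. Bernoulli$(q)$ coordinates. Put $X'=X+JV$ and $Y'=M(X')$. Call $i$ *interior* if $J\le X_i'\le N-1$.

Each value in $[J,N-1]$ has probability $1/N$ for $X_i'$, whatever the value of $V_i$. Hence, given $(X',Y')$, the $V_i$ at interior coordinates are still independent Bernoulli$(q)$ variables.

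**Lemma 9.** Let $C,\eta>0$ be constants. Let $\varphi(c,y)$, which may depend on $m$, be bounded in absolute value by $C$ and be $C/\sigma$-Lipschitz in $c$. Put

$$a_i=\varphi(X_i',Y_i'),\qquad d_i=\varphi(X_i'-J,Y_i')-a_i,\qquad A^2=\frac1n\sum_ia_i^2 .$$

Let $E$ be the event that $a_i=d_i=0$ at every non-interior coordinate and that

$$\frac1n\sum_id_i\ge\frac{\lambda J}\sigma\sqrt{\eta^2+A^2}. \tag{8}$$

Then $E$ is not likely.

*Proof.* Call a random variable a *standard sum* if it has variance one and is a sum of independent centered terms of size $O(n^{-1/2})$. We use two classical facts. Both hold uniformly over standard sums $W$ with a given implied constant.

- The Berry–Esseen theorem gives $\Pr[W>t]=\Phi(-t)+o(1)$.
- The Bernstein and Kolmogorov exponential inequalities give $\log\Pr[W>t]\sim-t^2/2$ when $t\to\infty$ and $t=o(\sqrt n)$. See [LT91, Lemma 8.1] for the lower bound.

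Let $G$ be $n^{-1/2}$ times a sum of $n$ fresh uniform signs. Define the test statistic

$$W(y)=\frac{\Delta_0^{-1}\sum_i(V_i-q)\varphi(X_i,y_i)+\eta G}{\sqrt{\eta^2+\frac1n\sum_i\varphi(X_i,y_i)^2}} .$$

Take $t=\mu/2+\varepsilon/\mu$ in case (I) and $t=\sqrt{2L}$ in case (II). In both cases $0<t=o(\sqrt n)$.

*Privacy.* Let $Y=M_0(X)$. Given $(X,Y)$, the statistic $W(Y)$ is a standard sum. The vector $V$ has more than $m$ ones with probability $e^{-\Omega(n)}$. Applying (7) conditionally on $(X,V,G)$ gives

$$\Pr[W(Y')>t]\le e^{J\varepsilon}\Pr[W(Y)>t]+(1+o(1))\,\delta\sum_{j<J}e^{j\varepsilon}+e^{-\Omega(n)}. \tag{9}$$

*Accuracy.* Condition on a value of $(X',Y')$ in $E$, and put $\rho=\sqrt{\eta^2+A^2}\ge\eta$. Since $\varphi(X_i,Y_i')=a_i+V_id_i$, the numerator of $W(Y')$ equals

$$\rho W'+\frac{1-q}{\Delta_0}\sum_iV_id_i,\qquad\text{where}\quad W'=\frac{\Delta_0^{-1}\sum_i(V_i-q)a_i+\eta G}\rho .$$

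Only interior coordinates contribute, so $W'$ is a standard sum. By (8), the second term has mean

$$\Delta_0\cdot\frac1n\sum_id_i\ge\lambda_1J\mu\rho .$$

Its summands are independent and have size $O(J/(\sigma\Delta_0))=O(J\mu/n)$. By Hoeffding's inequality it is at least $\lambda_2J\mu\rho$, except with probability $e^{-\Omega(n)}$.

The denominator of $W(Y')$ is at most $\rho+CJ/\sigma$, and $tCJ/\sigma=o(J\mu)$. So for large $n$, outside the exceptional event, $W'>t-\lambda_3J\mu$ implies $W(Y')>t$. Therefore

$$\Pr[W(Y')>t]\ge\Pr[E]\cdot\inf\Pr[W'>t-\lambda_3J\mu]-e^{-\Omega(n)}, \tag{10}$$

where the infimum is over the conditional laws just described.

*Contradiction.* Suppose $E$ is likely. In case (I), $\mu$ and $t$ converge to positive limits. Combining (9), (10) and (1) gives

$$\Phi(\lambda_3\mu-t)\le e^\varepsilon\Phi(-t)+\delta+o(1)=\Phi(\mu-t)+o(1).$$

This contradicts $\lambda_3>1$.

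In case (II), (4) gives $J\mu\sim\kappa t/2$. Since $L=o(n)$, the terms $e^{-\Omega(n)}$ are negligible. The right side of (10) is $\exp(-((1-\lambda_3\kappa/2)^2+o(1))L)$. The right side of (9) is at most $\exp(-(1-\kappa-o(1))L)$. This contradicts (6). ∎

### 4.2 Proof of Theorem 2

For (a) and (b), suppose $R\le\alpha\sigma$ along a subsequence, for a constant $0<\alpha<\pi$. Increase $R$ to $\lceil\alpha\sigma\rceil$. Choose constants $\omega<\pi/2$, $\eta\in(0,1)$ and $\lambda$ with

$$1<\lambda<2\omega\sqrt{1-\eta^2}/\alpha .$$

Take $n,q,J$ as in Section 4.1. Put $h=\omega/(R+J)\sim\omega/(\alpha\sigma)$, and define

$$\psi(z)=\tan\big(\operatorname{clip}_{[-\omega,\omega]}(hz)\big).$$

This function is bounded and $O(1/\sigma)$-Lipschitz. Because $\tan'=1+\tan^2$ and $hJ\to0$,

$$\psi(z+J)-\psi(z)=hJ\big(1+\psi(z)^2+o(1)\big)\quad\text{uniformly for }|z|\le R. \tag{11}$$

The AM–GM inequality gives $1+A^2\ge2\sqrt{1-\eta^2}\sqrt{\eta^2+A^2}$. So, for large $m$, (8) follows from

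$$\frac1n\sum_id_i\ge hJ\big(1+A^2-o(1)\big). \tag{12}$$

**(a)** Take $\varphi(c,y)=\psi(y-c)$ and $N=n^2J$. All coordinates are interior with probability at least $1-1/n$. If $\|Y'-X'\|_\infty\le R$, then (11) gives (12). Thus $E$ is likely, contradicting Lemma 9.

**(b)** Apply Lemma 9 to the mechanism that runs $M$ on $((x_i-J)_+)_i$ and outputs the indicator vector of the released keys. This preprocessing maps neighbors to neighboring or equal inputs, so privacy is preserved. Take $N=R+2J$ and $\varphi(c,y)=\psi(z(c,y))$, where

$$z(c,0)=-(c-J)_+,\qquad z(c,1)=(R+J-c)_+ .$$

When the guarantee holds, $X_i'\le J$ implies $Y_i'=0$, and $X_i'\ge R+J$ implies $Y_i'=1$. Hence $|z(X_i',Y_i')|\le R$ for all $i$. If $X_i'<J$ or $X_i'\ge N$, then $z(X_i',Y_i')=z(X_i'-J,Y_i')=0$. So $a_i=d_i=0$ at non-interior coordinates.

If $2J\le X_i'\le R+J$, then $z(X_i'-J,Y_i')=z(X_i',Y_i')+J$, and (11) applies. Each coordinate lies in this range with probability $(R-J+1)/N\to1$. By Markov's inequality, all but $o(n)$ coordinates do so with probability $1-o(1)$. The remaining coordinates have $d_i\ge0$ and bounded $a_i$. Thus (12) holds and $E$ is likely, a contradiction.

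**(c)** Suppose $R\le\alpha\sigma$ with $\alpha<1$. Apply Lemma 9 to $x\mapsto M(x+t_0\mathbf 1)-t_0\mathbf 1$, with $N=n^2J$ and

$$\varphi(c,y)=\operatorname{clip}_{[-C,C]}\big((y-c)/\sigma\big).$$

When the guarantee holds, $A\le\alpha$. Also, at least a fraction $1-(C-1)^{-2}$ of the coordinates have error at most $(C-1)\sigma$. These coordinates have $d_i=J/\sigma$ for large $m$, and all others have $d_i\ge0$. For large $C$ and small $\eta$, (8) holds with

$$\lambda=\frac{1-(C-1)^{-2}}{\sqrt{\alpha^2+\eta^2}}>1.$$

So $E$ is likely, a contradiction.

**(d)** We may take $R$ to be an integer. Work on the $n$ keys used in (a). The guarantees at $x=0$ and $x=R\mathbf 1$ show that, with probability at least $1-2\beta$, every $Z_i$ lies in $(\tau-R,\tau]$. The private mechanism $x\mapsto x+Z-(\tau-R/2)\mathbf 1$ then has maximum error at most $R/2$. By (a), $R/2\ge(\pi-o(1))\sigma$. ∎

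### 4.3 Proof of Corollary 3

*Upper bound.* Apply Round to all $k$ real answers, with $S=0$ and without replacing negative results. Neighboring answer vectors differ by at most $1$ in $\ell_\infty$ and $\sqrt k$ in $\ell_2$. The proofs of Proposition 8(1) and Theorem 1(A) apply with $\theta=0$, $m=k$, and $\sqrt k$ in place of $\Delta$.

*Lower bound.* Let $\mathcal A$ be an $(\varepsilon,\delta)$-DP algorithm that estimates the vector of column sums $x(\mathcal D)$ within $R$ with probability $1-o(1)$. By shuffling records, we may treat datasets as multisets. We reduce to additive noise by averaging over datasets, in the spirit of [BDKT12].

Let $N_0=\lceil k/\delta\rceil$. Form a random dataset $\mathcal D$ by giving each nonzero record an independent uniform multiplicity in $\{1,\dots,N_0\}$. Pad it with zero records to size $2^kN_0$. Put $Z=\mathcal A(\mathcal D)-x(\mathcal D)$.

Write $w\in\{-1,1\}^k$ as $w^+-w^-$ with $w^\pm\in\{0,1\}^k$. Let $\mathcal D'$ be $\mathcal D$ with one copy of $w^-$ replaced by $w^+$. The laws of $\mathcal D$ and $\mathcal D'$ are within total variation distance $2/N_0=o(\delta)$. Hence the same is true of $Z+w$ and

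$$\mathcal A(\mathcal D')-x(\mathcal D')+w=\mathcal A(\mathcal D')-x(\mathcal D).$$

Privacy of $\mathcal A$ now gives, for every event $B$,

$$\Pr[Z+w\in B]\le e^\varepsilon\Pr[Z\in B]+(1+o(1))\delta. \tag{13}$$

Define $M(x)=x+Z/2$ and $M_0(x)=x+(Z+J\mathbf 1)/2$. For $v\in\{0,1\}^k$ and $w=2v-\mathbf 1$,

$$M(x+Jv)=x+(Z+Jw+J\mathbf 1)/2.$$

Iterating (13) $J$ times gives (7) with $n=m=k$. The proof of Theorem 2(a) uses only (7) and the accuracy of $M$, whose error is at most $R/2$ with probability $1-o(1)$. Therefore $R/2\ge(\pi-o(1))\sqrt k/(2\mu)$. ∎
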